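\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\def\KK{{\mathbb K}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\XX{{\mathbb X}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\Sp{{\rm Sp}}
\def\Spin{{\rm Spin}}
\def\cone{{\rm cone}}
\def\bangle#1{\langle #1 \rangle}

\begin{document}

\title[Weight cones via least lifts]{Weight cones \\ via least one-parameter subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L24, 14L30, 14J60}

\begin{abstract}
Let a connected reductive group act on a factorial affine variety, for instance on the spectrum of a Cox ring. We show that every point of the dual of the weight cone has a least lift to a one-parameter subgroup with a limit at a general point. This lift is piecewise linear, so the dual cone carries a canonical fan. For an arbitrary representation, we describe the chambers of this fan and the passage between them by prehomogeneous vector spaces. This yields all extremal rays of the weight cone without computing invariants. Each face of the weight cone turns out to be governed by the invariants of a connected semisimple group on a module. Finally, we determine the Harder--Narasimhan filtrations of all tautological bundles on a quotient, for all polarizations.
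\end{abstract}

\maketitle

\section{Introduction}

The first question about a linearized action is whether it has semistable points. For a projective variety with finitely generated Cox ring, Arzhantsev and Hausen~\cite{AH} answer it in terms of the total coordinate space. This is a factorial affine variety $Z$ with an action of a connected reductive group $G$, which contains the N\'eron--Severi torus. The ample linearizations with semistable points are those in the \emph{weight cone} $\omega(Z) \subseteq \XX_\QQ(G)$, the cone generated by the weights of the semiinvariants. To compute it, they first determine the algebra $\KK[Z]^{G^s}$ of invariants of the semisimple part and then work with a torus action. That algebra is known only in rare cases.

In this paper, we show that factoriality imposes a structure on $\omega(Z)$ which, for linear actions, makes the first step unnecessary. Linear actions cover products of projective spaces, quiver moduli and the Kronecker cone.

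The structure lives on the dual cone. A point $\xi \in \omega(Z)^\vee$ is a rational one-parameter subgroup of the torus $G/G^s$. Call a lift $\lambda$ of $\xi$ to $G$ \emph{covering} if every point of $Z$ has a limit under some conjugate of $\lambda$. The Hilbert--Mumford criterion provides covering lifts, and Kempf's theory selects one of them once a norm is chosen. Our first result says that no choice is needed, see Theorems~\ref{thm:least} and~\ref{thm:fan}.

\begin{introthm}
Let a connected reductive group $G$ act on a factorial affine variety~$Z$.
\begin{enumerate}
\item For every $\xi \in \omega(Z)^\vee$, the dominant covering lifts of $\xi$ have a least element $\lambda(\xi)$ in the dominance order.
\item The map $\xi \mapsto \lambda(\xi)$ is the maximum of finitely many linear maps. Its domains of linearity form a fan $\Lambda(Z)$ with support $\omega(Z)^\vee$.
\end{enumerate}
\end{introthm}

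The first assertion fails already for the cone over $\PP^1 \times \PP^1$, see Example~\ref{ex:segre}. So the passage to the Cox ring is essential.

Now let $Z$ be a $G$-module $V$ on which some central one-parameter subgroup has only positive weights. Then $\Lambda(V)$ is locally the fan of another module, and its maximal cones, the \emph{chambers}, can be written down. The following summarizes Theorems~\ref{thm:local}, \ref{thm:chamber} and~\ref{thm:wall}.

\begin{introthm}
\begin{enumerate}
\item For every face $\tau$ of $\omega(V)$ there are a connected reductive subgroup $H \subseteq G$ with $\XX(H) = \XX(G)$ and an $H$-module $W$ such that the semiinvariants of $V$ with weight in $\tau$ span an algebra isomorphic to $\KK[W]^{H^s}$.
\item On a chamber, $\lambda$ takes values in a torus $A$ isogenous to $G/G^s$, and $V^A$ is prehomogeneous under the centralizer of $A$. The chamber is cut out by the positive roots and the weights of $A$ on $V/\mathfrak{g}v$, where $v \in V^A$ is general.
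\item Every facet of a chamber carries a module of a connected semisimple group. If this module has a dense orbit, it determines the neighbouring chamber. Otherwise, the normal of the facet spans an extremal ray of $\omega(V)$. All extremal rays arise in this way.
\end{enumerate}
\end{introthm}

One chamber is known from the start, namely the one on which $\lambda(\xi)$ is central. Thus the weight cone is found by walking outwards from it until dense orbits cease to exist. In Section~\ref{sec:ex} we do this for odd skew forms, and for arbitrary products of projective spaces under simple groups not of type $A$ or $C$.

Inequalities for weight cones are well understood, see~\cite{Re1}, \cite{VW} and~\cite{BDR}. Our model for generators is the work of Derksen and Weyman on quivers~\cite{DW1}, \cite{DW2}; chambers and wall crossings play the role of their exceptional sequences and mutations. Belkale and Kiers~\cite{BK}, \cite{Ki} construct extremal rays on a given regular face of a branching cone by Schubert calculus. Our construction starts in the interior of the dual cone and needs no face as input. That multiplicities on a face are computed by a Levi subgroup is known, see~\cite{Re2}. Assertion~(i) of the second theorem adds that the whole algebra of the face comes from a module of a connected semisimple group.

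The proofs rest on the theory of instability of Kempf~\cite{Ke}, Hesselink~\cite{He}, and Ramanan and Ramanathan~\cite{RR}, see also~\cite{Ho}, and on Luna's slice theorem~\cite{Lu}. Hesselink proved independence of the norm in special situations, such as that of nilpotent elements. The idea of viewing the optimal flag of a general point as a reduction of structure group is taken from~\cite{RR}. Our additional observation is that, on a factorial variety, this flag is given by covariants without common divisor, whose weights bound all other covering lifts.

We do not bound the length of the walk by a polynomial. In particular, we obtain no polynomial time test for membership in a weight cone.

Finally, we apply least lifts to the geometry of quotient spaces. A polarization of a quotient defines a point $\xi \in \omega(Z)^\vee$. Theorem~\ref{thm:hn} shows that the Harder--Narasimhan slopes of the bundle associated with a $G$-module $E$ are the weights of $\lambda(\xi)$ on~$E$.

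\tableofcontents

\section{Some background on optimal one-parameter subgroups}

In this section, we fix notation and recall Kempf's theorem in the form we need.

We work over an algebraically closed field $\KK$ of characteristic zero. Let $G$ be connected reductive with semisimple part $G^s$, and fix a maximal torus $T$ and a Borel subgroup containing it. The simple roots are $\alpha_1, \ldots, \alpha_s$. The fundamental weights $\varpi_1, \ldots, \varpi_s \in \XX_\QQ(T)$ are taken to vanish on the connected center, and $\rho$ is their sum. Set $M := \XX(G)$ and let $N$ be the dual lattice.

By a \emph{cocharacter} we mean a rational one-parameter subgroup. Those of $T$ form a vector space $Y_\QQ$. We identify $N_\QQ$ with the space of central cocharacters. Then every $\lambda \in Y_\QQ$ is a sum $\xi + \lambda^s$ with $\xi \in N_\QQ$ and $\lambda^s$ in the span of the coroots. We call $\lambda$ and its conjugates \emph{lifts} of $\xi$. The dominant conjugate of $\mu$ is $\mu^+$, and $\lambda \le \mu$ means that $\mu - \lambda$ is a nonnegative combination of simple coroots.

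Fix a rational scalar product on the span of the coroots, invariant under the Weyl group, and set $\|\lambda\| := |\lambda^s|$. For dominant $\lambda \le \mu$ one has $\|\lambda\| \le \|\mu\|$, with equality only if $\lambda = \mu$. The parabolic subgroup $P(\lambda)$ consists of all $g$ such that $\lambda(t)g\lambda(t)^{-1}$ has a limit for $t \to 0$. Its Levi subgroup $L(\lambda)$ is the centralizer of $\lambda$.

Let $Z$ be an irreducible affine $G$-variety. A semiinvariant of weight $\chi$ satisfies $f(gz) = \chi(g)f(z)$. As in~\cite{AH}, the orbit cone $\omega(z) \subseteq \omega(Z)$ is generated by the weights of the semiinvariants not vanishing at $z$. We write $Z^\lambda$ for the fixed points of $\lambda$ and $Z^{\lambda \ge 0}$ for the set of points with a limit for $t \to 0$. The latter is closed and $P(\lambda)$-invariant, so $G \cdot Z^{\lambda \ge 0}$ is closed. Embedding $Z$ into a $G$-module shows that only finitely many sets $Z^{\lambda \ge 0}$ with $\lambda \in Y_\QQ$ occur.

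\begin{proposition}
\label{prop:kempf}
Let $z \in Z$ and $\xi \in \omega(z)^\vee$. Among the lifts of $\xi$ with a limit at $z$ there are some of minimal norm, called optimal for $z$.
\begin{enumerate}
\item All optimal lifts define the same parabolic subgroup $P(z,\xi)$, and each maximal torus of $P(z,\xi)$ contains exactly one of them.
\item If $\lambda$ is optimal for $z$, then it is optimal for $z_0 := \lim_{t \to 0} \lambda(t)z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G^s \times \KK^*$ act on $Z \times \KK$, where $\KK^*$ acts on $Z$ through a positive integral multiple $m\xi$ and on $\KK$ with weight one. The orbit closure of $(z,1)$ meets $Z \times \{0\}$. Otherwise an invariant function would separate the two sets, and this would give $\chi \in \omega(z)$ with $\bangle{\chi,\xi} < 0$. By~\cite[Thm.~3.4]{Ke}, the function $k/(|\nu|^2 + k^2)^{1/2}$ attains a positive maximum on the one-parameter subgroups $(\nu,k)$ with a limit at $(z,1)$, and the indivisible maximizers have the properties in~(i). Maximizing this function means minimizing the norm of the lift $\xi + \nu/(mk)$.

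Assertion~(ii) is from~\cite{RR}; we recall the argument. As $\lambda$ fixes $z_0$, it lies in $P(z_0,\xi)$. So there is an optimal lift $\mu$ for $z_0$ in a maximal torus containing $\lambda$. Embed $Z$ into a module and decompose $z$ into weight vectors. On each weight that occurs, either $\lambda$ is positive, or $\lambda$ vanishes and $\mu$ is nonnegative. Thus $(1-\varepsilon)\lambda + \varepsilon\mu$ has a limit at $z$ for small $\varepsilon > 0$. Since $\|\mu\| \le \|\lambda\|$, strict convexity of the norm gives $\mu = \lambda$.
\end{proof}

\begin{definition}
A cocharacter $\lambda$ of $G$ is \emph{covering} for $Z$ if $G \cdot Z^{\lambda \ge 0} = Z$ holds.
\end{definition}

We call $z \in Z$ \emph{general} if it avoids the finitely many proper subsets of the form $G \cdot Z^{\lambda \ge 0}$. A cocharacter with a limit at a general point is covering.

\begin{corollary}
\label{cor:hm}
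A point $\xi \in N_\QQ$ lies in $\omega(Z)^\vee$ if and only if it has a covering lift. In this case, an optimal lift for a general point has minimal norm among the covering lifts.
\end{corollary}

\begin{proof}
If $\lambda$ is a covering lift, then a nonzero semiinvariant of weight $\chi$ does not vanish on $Z^{\lambda \ge 0}$, and hence $\bangle{\chi,\xi} \ge 0$. The rest follows from Proposition~\ref{prop:kempf}, applied to a general point.
\end{proof}

\section{Least lifts for factorial affine varieties}

In this section, $Z$ is a factorial affine $G$-variety. Our tool for comparing lifts is the following notion.

\begin{definition}
Let $E(\gamma)$ be the simple $G$-module of highest weight $\gamma$. A \emph{covariant of weight} $\gamma$ is a nonzero equivariant morphism $Z \to E(\gamma)$. It is a \emph{flag covariant} if its nonzero values are translates of highest weight vectors.
\end{definition}

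\begin{lemma}
\label{lem:bound}
\begin{enumerate}
\item Let $\varphi$ be a covariant of weight $\gamma$. If $\mu$ has a limit at a point $z$ with $\varphi(z) \ne 0$, then $\bangle{\gamma,\mu^+} \ge 0$. In particular, this holds for every covering $\mu$.
\item Let $J \subseteq \{1,\ldots,s\}$ and $\gamma_i \in \QQ_{>0}\varpi_i + M_\QQ$ for $i \in J$. For $\eta \in N_\QQ$, let $\ell(\eta) \in Y_\QQ$ be the unique lift annihilated by the $\gamma_i$ with $i \in J$ and the $\alpha_j$ with $j \notin J$. If $\mu$ is a dominant lift of $\eta$ with $\bangle{\gamma_i,\mu} \ge 0$ for all $i \in J$, then $\ell(\eta) \le \mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~(i), the cocharacter $\mu$ has a limit at $\varphi(z)$. So its largest weight on $E(\gamma)$, which is $\bangle{\gamma,\mu^+}$, is nonnegative.

For~(ii), write $\mu - \ell(\eta) = \sum c_i\alpha_i^\vee$. Pairing with $\gamma_i$ gives $c_i \ge 0$ for $i \in J$. For $j \notin J$ we obtain
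$$
\Big\langle \alpha_j, \sum_{i \notin J} c_i\alpha_i^\vee \Big\rangle
\ = \ \bangle{\alpha_j,\mu} - \sum_{i \in J} c_i \bangle{\alpha_j,\alpha_i^\vee} \ \ge \ 0.
$$
The inverse of a Cartan matrix has nonnegative entries. Hence $c_i \ge 0$ for $i \notin J$ as well.
\end{proof}

Let $R := \KK[Z]^{G^s}$, graded by $M$. For a face $\tau$ of $\omega(Z)$, let $R_\tau$ be the sum of the components of $R$ with degree in $\tau$.

\begin{theorem}
\label{thm:least}
Let $\xi \in \omega(Z)^\vee$.
\begin{enumerate}
\item The dominant covering lifts of $\xi$ have a least element $\lambda = \lambda(\xi)$. For every norm, the optimal lifts for a general point are conjugate to $\lambda$.
\item For each $i$ with $\bangle{\alpha_i,\lambda} > 0$ there is a flag covariant $\varphi_i$ of a weight $\gamma_i \in \QQ_{>0}\varpi_i + M_\QQ$ with $\bangle{\gamma_i,\lambda} = 0$, such that the following holds. The set $S$ of points at which no $\varphi_i$ vanishes has a complement of codimension at least two, and the action induces an isomorphism
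$$
G \times_{P(\lambda)} (S \cap Z^{\lambda \ge 0}) \ \to \ S.
$$
\item The set $F := S \cap Z^\lambda$ is a principal open subset of $Z^\lambda$, and $S \cap Z^{\lambda \ge 0}$ is its preimage under the limit map. For $\tau := \omega(Z) \cap \xi^\perp$, restriction is an isomorphism of $M$-graded algebras
$$
R_\tau \ \to \ \KK[F]^{L(\lambda) \cap G^s}.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\lambda$ be a dominant covering lift of minimal norm. Set $P := P(\lambda)$, $L := L(\lambda)$ and $J := \{i; \, \bangle{\alpha_i,\lambda} > 0\}$. Let $S'$ be the set of points at which no lift of smaller norm has a limit. It is invariant, open and nonempty. The morphism
$$
q \colon G \times_P Z^{\lambda \ge 0} \ \to \ Z
$$
is proper and surjective. If $z \in S'$ and $g^{-1}z \in Z^{\lambda \ge 0}$, then $g\lambda g^{-1}$ is optimal for $z$, and thus $gPg^{-1} = P(z,\xi)$. So $q$ is bijective over $S'$. As $S'$ is normal and the characteristic is zero, $q$ is an isomorphism over $S'$. This gives an equivariant morphism $p \colon S' \to G/P$ whose fiber over the base point is $S' \cap Z^{\lambda \ge 0}$.

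For $i \in J$, choose a positive multiple $\delta \in \XX(T)$ of $\varpi_i$ and compose $p$ with the map $G/P \to \PP(E(\delta))$ given by the highest weight line. Since $Z$ is factorial, the composition is represented by a morphism $\varphi_i \colon Z \to E(\delta)$ whose components have no common divisor. Its zero set has codimension at least two and misses $S'$. Moreover, $\varphi_i(gz) = c(g,z)\, g\varphi_i(z)$ holds with a unit $c$ on $G \times Z$ satisfying $c(1,z) = 1$. A unit on a product of irreducible varieties is a product of units on the factors, so $c$ is a character of $G$. Twisting $E(\delta)$ by $c$ makes $\varphi_i$ a flag covariant of weight $\gamma_i := \delta + c$.

Take $z \in S' \cap Z^{\lambda \ge 0}$. By Proposition~\ref{prop:kempf}~(ii), its limit $z_0$ lies in $S'$. Then $\varphi_i(z_0)$ is a nonzero highest weight vector fixed by $\lambda$. This shows $\bangle{\gamma_i,\lambda} = 0$. So $\lambda = \ell(\xi)$ in the notation of Lemma~\ref{lem:bound}, and that lemma gives $\lambda \le \mu^+$ for every covering lift $\mu$. Together with Corollary~\ref{cor:hm}, this proves~(i).

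We know that $S' \subseteq S$. Conversely, if a lift $\mu$ has a limit at a point of $S$, then Lemma~\ref{lem:bound} gives $\lambda \le \mu^+$ and hence $\|\lambda\| \le \|\mu\|$. Thus $S = S'$, which proves~(ii).

We turn to~(iii). All weights of $E(\gamma_i)$ other than $\gamma_i$ are negative on $\lambda$. So, on $Z^{\lambda \ge 0}$, the covariant $\varphi_i$ is a function $f_i$ times a fixed highest weight vector, and $f_i(z) = f_i(z_0)$ holds. This gives the statements on $F$.

A semiinvariant with weight in $\tau$ takes the same value at $z \in Z^{\lambda \ge 0}$ and at $z_0$, so it is determined by its restriction to $F$. Conversely, as $L/(L \cap G^s) = G/G^s$, the algebra $\KK[F]^{L \cap G^s}$ is spanned by $L$-semiinvariants with weights in $M$. These weights vanish on $\xi$. Pulling such a function back along the limit map gives a $P$-semiinvariant on $S \cap Z^{\lambda \ge 0}$. By~(ii), it extends to a $G$-semiinvariant on $S$, and then to one on $Z$.
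\end{proof}

\begin{theorem}
\label{thm:fan}
There is a finite set $\mathcal{L}$ of linear maps $N_\QQ \to Y_\QQ$ such that, for every $\xi \in \omega(Z)^\vee$, the least lift $\lambda(\xi)$ is the greatest element of $\{\ell(\xi); \, \ell \in \mathcal{L}\}$. In particular, $\xi \mapsto \bangle{\rho,\lambda(\xi)}$ is convex and piecewise linear. Its maximal domains of linearity and their faces form a fan $\Lambda(Z)$ with support $\omega(Z)^\vee$. On each maximal cone of this fan, $\lambda$ coincides with a member of $\mathcal{L}$.
\end{theorem}

\begin{proof}
The covariants $\varphi_i$ were constructed from $P$ and $Z^{\lambda \ge 0}$ alone, and for these data there are finitely many possibilities. For each of them, fix the $\varphi_i$ and let $\ell$ be the linear map of Lemma~\ref{lem:bound}~(ii). This defines $\mathcal{L}$. The lemma gives $\ell(\xi) \le \lambda(\xi)$ for all $\ell \in \mathcal{L}$, and Theorem~\ref{thm:least} gives equality for some $\ell$. The remaining assertions follow, because $\ell(\xi) \le \lambda(\xi)$ is an equality as soon as $\rho$ takes the same value on both sides.
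\end{proof}

\begin{corollary}
The weight of any covariant of $Z$ is a nonnegative rational combination of weights of flag covariants and positive roots.
\end{corollary}

\begin{proof}
Consider the polyhedral cone generated by $\omega(Z)$, the positive roots, and the finitely many $\gamma_i$ defining $\mathcal{L}$. Let $\mu$ lie in its dual. Then $\mu$ is a dominant lift of some $\xi \in \omega(Z)^\vee$, and Lemma~\ref{lem:bound}~(ii) gives $\lambda(\xi) \le \mu$. So the weight $\gamma$ of any covariant satisfies $\bangle{\gamma,\mu} \ge \bangle{\gamma,\lambda(\xi)} \ge 0$.
\end{proof}

\begin{example}
\label{ex:segre}
Let $\SL(2) \times \SL(2) \times \KK^*$ act on the normal variety of tensors of rank at most one in $\KK^2 \otimes \KK^2$. A dominant lift $(a,b,-1)$ of $\xi = -1$ has the weights $\pm a \pm b - 1$. It is covering if and only if $a + b \ge 1$. So there is no least covering lift, and the optimal one depends on the norm.
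\end{example}

\section{Local models of linear actions}

In this section and the next, $V$ is a $G$-module on which some central cocharacter has only positive weights. Then $\KK[V]^G = \KK$, the cone $\omega(V)$ is pointed, and $\omega(V)^\vee$ is of full dimension. The assumption can always be arranged by adding a factor $\KK^*$ acting by scalars; the original weight cone is a projection of the new one.

Fix $\xi \in \omega(V)^\vee$ and let $\lambda$, $S$, $F$ and $\tau$ be as in Theorem~\ref{thm:least}. Write $P = P(\lambda)$, $L = L(\lambda)$, and let $U$ be the unipotent radical of $P$. The smooth affine $L$-variety $F$ has only constant invariants, by Theorem~\ref{thm:least}~(iii). According to Luna~\cite[III.1]{Lu}, such a variety is a homogeneous vector bundle over its unique closed orbit $Lv$:
$$
F \ \cong \ L \times_H W, \qquad H := L_v, \qquad W := V^\lambda/\mathfrak{l}v,
$$
where $H$ is reductive. We call $(H,W)$ the \emph{local model} at $\xi$.

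\begin{theorem}
\label{thm:local}
The local model has the following properties.
\begin{enumerate}
\item The group $H$ is connected, and restriction $\XX(G) \to \XX(H)$ is an isomorphism.
\item The $M$-graded algebras $R_\tau$ and $\KK[W]^{H^s}$ are isomorphic. In particular, $\omega(W) = \tau$.
\item The point $\xi$ is interior to $\omega(V)^\vee$ if and only if $H^s$ has a dense orbit in $W$, or equivalently, $L \cap G^s$ has a dense orbit in $V^\lambda$.
\item Let $\eta \in \omega(W)^\vee$, and let $\lambda_W(\eta)$ be its least lift for the $H$-module $W$. For small rational $\varepsilon > 0$, the least lift $\lambda(\xi + \varepsilon\eta)$ is $L$-conjugate to $\lambda + \varepsilon\lambda_W(\eta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with~(i). Theorem~\ref{thm:least} and the projection $F \to L/H$ give an equivariant morphism $S \to G/HU$ with irreducible fiber $W \times V^{\lambda > 0}$. Pulling back $G/H^0U \to G/HU$ gives an irreducible finite \'etale cover of $S$. But $S$ is the complement of a subset of codimension at least two in $V$, and so it is simply connected. Hence $H = H^0$.

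A character of $G$ that is trivial on $H$ defines a unit on $G/HU$ and thus on $S$. This unit is constant, so the character is trivial. A character $\psi$ of $H$ defines a $G$-linearized line bundle on $G/HU$. Its pullback to $S$ is the trivial bundle, linearized by some $\chi \in M$. The fiber over $v$ shows that $\chi$ restricts to $\psi$. This proves~(i).

It follows that $H \cap G^s = H^s$ and $F \cong (L \cap G^s) \times_{H^s} W$. Now~(ii) is a consequence of Theorem~\ref{thm:least}~(iii). The point $\xi$ is interior exactly if $\tau = \{0\}$, that is, if $\KK[W]^{H^s} = \KK$. As $H^s$ has no nontrivial characters, its rational invariants on $W$ are quotients of polynomial ones. So~(iii) follows from Rosenlicht's theorem.

We prove~(iv). Set $\nu := \lambda_W(\eta)$. It is covering for the $L$-variety $F$, and hence for $V^\lambda$. For small $\varepsilon$ one has
$$
V^{\lambda + \varepsilon\nu \ge 0} \ = \ (V^\lambda)^{\nu \ge 0} \oplus V^{\lambda > 0}.
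$$
So $\lambda + \varepsilon\nu$ is covering for $V$. By Theorem~\ref{thm:fan}, there is a lift $\nu' \in Y_\QQ$ of $\eta$ with $\lambda(\xi + \varepsilon\eta) = \lambda + \varepsilon\nu'$ for all small $\varepsilon$. Let $\nu'' \in Y_\QQ$ be the $L$-dominant conjugate of $\nu$ under $L$. As $\lambda + \varepsilon\nu''$ is dominant and covering, we have $\nu' \le \nu''$. We must show the reverse inequality.

The functions $f_i$ from the proof of Theorem~\ref{thm:least} are $L$-semiinvariants of weight $\gamma_i$ and do not vanish at $v$. So $\gamma_i$ is trivial on $H$, and Lemma~\ref{lem:bound}~(i) gives
$$
0 \ \le \ \bangle{\gamma_i,\lambda + \varepsilon\nu'} \ = \ \varepsilon\bangle{\gamma_i,\nu'} \ \le \ \varepsilon\bangle{\gamma_i,\nu''} \ = \ 0.
$$
Let $w \in W$ be general and consider $u := [1,w] \in F$. Some $g \in G$ moves $u$ into $V^{\lambda + \varepsilon\nu' \ge 0} \subseteq V^{\lambda \ge 0}$. Theorem~\ref{thm:least}~(ii) forces $g \in P$. Passing to the limit under $\lambda$, we see that an $L$-conjugate $\mu$ of $\nu'$ has a limit at $u$. Since $\bangle{\gamma_i,\mu} = 0$ for all $i$, this limit lies in $F$.

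Consequently, the base point $x \in L/H$ has a limit $x_0$ under $\mu$. The points of the smooth affine variety $L/H$ with limit $x_0$ form an affine space. The orbit of $x_0$ under the unipotent radical of $P(\mu) \cap L$ is closed in this space and has the same tangent space at $x_0$. So the two sets coincide. After conjugating $\mu$ by an element of that unipotent radical, we may therefore assume that $\mu$ fixes $x$; it still has a limit at $u$ in $F$. Then $\mu$ is a cocharacter of $H$ with a limit at $w$, and thus a covering lift of $\eta$ for $W$.

By minimality, $\nu$ lies in the convex hull of the $H$-conjugates of $\mu$ in a maximal torus of $H$. Hence $\nu''$ lies in the convex hull of the orbit of $\nu'$ under the Weyl group of $L$. As $\nu'$ is $L$-dominant, this gives $\nu'' \le \nu'$.
\end{proof}

\begin{remark}
Suppose that $G$ is a product of general linear groups. For each factor $\GL(n)$, add to $V$ the spaces ${\rm Hom}(\KK^i,\KK^{i+1})$ with $1 \le i < n$, and add to $G$ the factors $\GL(1), \ldots, \GL(n-1)$. By the standard quiver description of the flag variety, the weight cone of the new module is, up to a linear isomorphism, the cone of highest weights of $\KK[V]$. The graded components of $R$ become the multiplicity spaces. So our results apply to the Kronecker cone. For example, on each of its faces the Kronecker coefficients form the multigraded Hilbert function of a single algebra $\KK[W]^{H^s}$.
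\end{remark}

\section{Chambers, walls and extremal rays}

We now describe the fan $\Lambda(V)$. Let $\sigma$ be a chamber and $\ell \in \mathcal{L}$ the linear map agreeing with $\lambda$ on $\sigma$. Its image is the cocharacter space of a subtorus $A \subseteq T$, which maps isogenously onto $G/G^s$. Composing with $\ell$, we regard weights of $A$ as elements of $M_\QQ$.

For $\xi \in \sigma$ outside finitely many hyperplanes, we have $V^{\lambda(\xi)} = V^A$, and $L(\lambda(\xi))$ is the centralizer $L$ of $A$. By Theorem~\ref{thm:local}~(iii), the group $L$ has a dense orbit $Lv$ in $V^A$. The weights of $A$ on $V/\mathfrak{g}v$ are therefore nonzero. We call them the \emph{normal weights} of $\sigma$.

\begin{theorem}
\label{thm:chamber}
\begin{enumerate}
\item The chamber $\sigma$ consists of all $\eta \in N_\QQ$ such that $\ell(\eta)$ is dominant and $\bangle{n,\eta} \ge 0$ holds for all normal weights $n$.
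\item The weight cone $\omega(V)$ is the intersection, over all chambers, of the cones generated by their normal weights.
\item Let $\xi_0$ lie in the relative interior of a facet $\sigma_0$ of $\sigma$, and set $\lambda_0 := \ell(\xi_0)$. Then $\sigma_0$ lies in the boundary of $\omega(V)^\vee$ if and only if $L(\lambda_0) \cap G^s$ has no dense orbit in $V^{\lambda_0}$. In this case, some normal weight vanishes on $\sigma_0$ and spans an extremal ray of $\omega(V)$. Every extremal ray is obtained in this way.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma' \subseteq N_\QQ$ be the cone on which all normal weights are nonnegative. For $\eta \in \sigma'$, the action map $G \times V^{\ell(\eta) \ge 0} \to V$ is submersive at $(1,v)$. So $\ell(\eta)$ is covering, and $\sigma' \subseteq \omega(V)^\vee$. For $\xi \in \sigma$ as above, the dense orbit $Lv$ is contained in $F$. Theorem~\ref{thm:least}~(ii) then gives $\mathfrak{g}v + V^{\lambda(\xi) \ge 0} = V$. Thus $\sigma \subseteq \sigma'$.

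The cones $\sigma'$ therefore cover $\omega(V)^\vee$, and~(ii) follows by duality. If $\eta \in \sigma'$ and $\ell(\eta)$ is dominant, then $\lambda(\eta) \le \ell(\eta)$ by minimality. Theorem~\ref{thm:fan} gives the reverse inequality, so $\eta \in \sigma$. This proves~(i).

The criterion in~(iii) is Theorem~\ref{thm:local}~(iii). If $\xi_0$ lies in the boundary of $\omega(V)^\vee$, then it lies in the boundary of $\sigma'$, and some normal weight vanishes at $\xi_0$. Being nonzero and nonnegative on $\sigma$, this weight is an inner normal of $\sigma_0$. Hence it is an inner normal of a facet of $\omega(V)^\vee$. Conversely, every facet of $\omega(V)^\vee$ contains a facet of a chamber.
\end{proof}

Next we pass from one chamber to its neighbour. For a local model $(H,W)$, let $\eta_H$ denote the central lift of $\eta \in N_\QQ$ to $H$.

\begin{theorem}
\label{thm:wall}
Let $\sigma_0$ be a facet of $\sigma$ with inner normal $n$. Let $\xi_0 \in \sigma_0$ be sufficiently general, with local model $(H_0,W_0)$.
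\begin{enumerate}
\item Suppose that $\sigma_0$ is not in the boundary of $\omega(V)^\vee$. Then $W_0$ has a dense $H_0^s$-orbit, and the weights of the connected center of $H_0$ on $W_0$ lie in $\QQ n$. There are cocharacters $\nu_\pm$ of $H_0^s$ with
$$
\lambda_{W_0}(\eta) \ = \ \eta_{H_0} + |\bangle{n,\eta}| \, \nu_\pm
\qquad \text{for } \pm\bangle{n,\eta} \ge 0.
$$
On the two chambers containing $\sigma_0$, the least lift near $\xi_0$ is given by $\lambda(\xi_0 + \eta) = (\lambda(\xi_0) + \lambda_{W_0}(\eta))^+$.
\item Suppose that every root vanishing on $\ell(\sigma_0)$ vanishes on $\ell(\sigma)$. Let $(H,W)$ be the local model at a general point $\xi \in \sigma$ near $\xi_0$, and let $V_n$ be the sum of the $A$-weight spaces of $V$ with weight in $\QQ_{>0}n$. Then one has $(H_0,W_0) = (H, W \oplus V_n)$ and $\eta_H = \ell(\eta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\lambda_0 := \lambda(\xi_0)$. For small $\eta$ in the span of $\sigma_0$, both $\lambda_0 \pm \ell(\eta)$ are dominant. So $\ell(\eta)$ is central in $L(\lambda_0)$, and Theorem~\ref{thm:local}~(iv) gives $\lambda_{W_0}(\pm\eta) = \pm\ell(\eta)$. Two opposite central cocharacters are both covering only if they act trivially. This proves the statement on the weights. Adding a central cocharacter that acts trivially does not affect the covering property. Hence $\lambda_{W_0}(\eta) - \eta_{H_0}$ depends only on $\bangle{n,\eta}$, and it is positively homogeneous. The rest of~(i) follows from Theorem~\ref{thm:local}.

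In~(ii), we have $P(\lambda_0) = P(\lambda(\xi))$. No nonzero multiple of $n$ is a weight of $A$ on $\mathfrak{g}$. So those which occur in $V$ are normal weights, and thus positive multiples of $n$. This gives
$$
V^{\lambda_0 \ge 0} \ = \ V^{\lambda(\xi) \ge 0}, \qquad V^{\lambda_0} \ = \ V^A \oplus V_n.
$$
In particular, $\xi_0$ and $\xi$ have the same covariants $\varphi_i$. The functions $f_i$ do not vanish on $V^A$, so they are $A$-invariant and do not depend on the component in $V_n$. The principal open set attached to $\xi_0$ is therefore $F \times V_n = L \times_H (W \oplus V_n)$. Finally, $A$ is central in $H$, which gives $\eta_H = \ell(\eta)$.
\end{proof}

The walk starts in the \emph{fundamental chamber}, consisting of all central cocharacters with nonnegative weights on $V$. Its general point has the local model $(G,0)$. One can also list all chambers at once.

\begin{construction}
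For a chamber $\sigma$, the torus $A$ is the identity component of the common kernel of the roots of $L$ and the weights of $V^A$. Indeed, that component contains $A$ and is central in $H$, whose center has dimension $\dim(A)$ by Theorem~\ref{thm:local}~(i). So $A$ is cut out by $s$ roots and weights. In particular, there are at most $(\dim V + \dim G^s)^s$ chambers, whatever the rank of $M$.

Run through all subtori $A \subseteq T$ that are cut out by $s$ roots and weights and map isogenously onto $G/G^s$. Each defines a linear map $\ell_A$. Computing the weights of $V/\mathfrak{g}v$ for general $v \in V^A$ gives a cone $\sigma_A$, by the inequalities of Theorem~\ref{thm:chamber}~(i). For $\xi \in \sigma_A$, the lift $\ell_A(\xi)$ is dominant and covering. Consequently,
$$
\lambda(\xi) \ = \ \min \{\ell_A(\xi); \ \xi \in \sigma_A\}.
$$
Thus ranks of the maps $\mathfrak{g} \to V$, $X \mapsto Xv$, on weight spaces determine the fan $\Lambda(V)$, and with it the extremal rays of $\omega(V)$.
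\end{construction}

\section{Computing examples}
\label{sec:ex}

Let $V_1, \ldots, V_m$ be simple $G^s$-modules and consider the diagonal action on $X := \PP(V_1) \times \ldots \times \PP(V_m)$. The total coordinate space is $V = V_1 \oplus \ldots \oplus V_m$, acted on by $G = G^s \times (\KK^*)^m$. By~\cite[Prop.~6.1]{AH}, the ample classes with semistable points form the cone $\QQ^m_{>0} \cap \omega(V)$.

Let $e_1, \ldots, e_m$ be the standard basis of $M$. The fundamental chamber is the positive orthant, and its facet $\xi_i = 0$ has the local model $(G,V_i)$. The simple modules with a dense orbit under a simple group are known, see~\cite{SK}. Up to duality, they are the standard modules of $\SL(n)$ and $\Sp(2n)$, the module $\Lambda^2\KK^{2n+1}$ of $\SL(2n+1)$, and a half-spin module of $\Spin(10)$.

\begin{theorem}
Let $G^s$ be simple and simply connected, and not of type $A$ or $C$.
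\begin{enumerate}
\item If $G^s \ne \Spin(10)$, then $\omega(V)$ is the positive orthant.
\item Let $G^s = \Spin(10)$, and let $I$ be the set of all $i$ such that $V_i$ is a half-spin module. Let $h_j$ be twice the first standard coordinate of the highest weight of $V_j$. Then the extremal rays of $\omega(V)$ are spanned by the vectors
$$
e_j \quad (j \notin I), \qquad\qquad e_j + h_je_i \quad (i \in I, \ j \ne i).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:chamber}~(iii), the facet $\xi_i = 0$ of the fundamental chamber lies in the boundary unless $G^s = \Spin(10)$ and $i \in I$. This proves~(i) and gives the rays spanned by the $e_j$ in~(ii).

Let $i \in I$ and let $\nu$ be the cocharacter $(2,0,0,0,0)$. It has the weights $\pm 1$ on $V_i$. There is a quadratic flag covariant $V_i \to \KK^{10}$, and a spinor mapped to a highest weight vector has $\nu$-weight one. So $\xi - \xi_i\nu$ is covering for $V_i$ if $\xi_i \le 0$, and it is least by Lemma~\ref{lem:bound}. By Theorem~\ref{thm:wall}~(i), the chamber beyond $\xi_i = 0$ has $\ell(\xi) = \xi - \xi_i\nu$.

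For this chamber, $V^A$ is a half-spin module of $\Spin(8)$. The set $F$ is the complement of the invariant quadric, and the local model has $H^s = \Spin(7)$ and $W = 0$. The normal weights are the vectors $e_j - ae_i$, where $j \ne i$ and $a$ is a weight of $\nu$ on $V_j$. The smallest such $a$ is $-h_j$. Hence the chamber is the simplicial cone
$$
\xi_i \le 0, \qquad \xi_j + h_j\xi_i \ge 0 \quad (j \ne i).
$$
By Theorem~\ref{thm:wall}~(ii), the local model of the facet with normal $e_j + h_je_i$ is a nonzero $\Spin(7)$-module. It has no dense orbit, so this facet lies in the boundary. Thus there are no further chambers.
\end{proof}

The same computation for $\Sp(2n)$ on $(\PP^{2n-1})^m$ gives the vectors $e_i + e_j$. This is the weight cone that~\cite[Thm.~6.2]{AH} derives from the first fundamental theorem. In the next example, two walls have to be crossed.

\begin{example}
Let $G^s = \SL(E)$ with $\dim(E) = 2n+1$, and let $V_j = \Lambda^2E$ for $j = 1, \ldots, m$, where $m \ge 3$. A general bivector spans a hyperplane $E' \subseteq E$. Crossing the wall $\xi_1 = 0$ leads to
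$$
\ell(\xi) \ = \ \xi - \xi_1\nu, \qquad \nu \ = \ \tfrac12(1,\ldots,1,-2n), \qquad H^s \ = \ \Sp(E').
$$
The new facets have the normals $n_j := e_j + (n - \frac12)e_1$ for $j \ge 2$, and each has the local model $E'$. This module has a dense orbit, so we can cross the wall with normal $n_2$. Beyond it, the copy of $E'$ in $V_3$ splits into pieces of weights $n_3 + n_2$, $n_3$ and $n_3 - n_2$. The first piece is one-dimensional, and its weight is $(2n-1)e_1 + e_2 + e_3$. In fact, one has
\begin{eqnarray*}
\omega(V) & = & \cone\big((2n-1)e_i + e_j + e_k; \ i,j,k \text{ distinct}\big) \\
& = & \Big\{ a \in \QQ^m_{\ge 0}; \ a_i \le \tfrac{2n-1}{2n+1}|a|, \ \ a_i + a_j \le \tfrac{2n}{2n+1}|a| \text{ for } i \ne j \Big\},
\end{eqnarray*}
where $|a| = a_1 + \ldots + a_m$. The second equality is Rado's description of a permutohedron. The generators lie in $\omega(V)$, because $v_i^n$ and $v_i^{n-1} \wedge v_j$ are linear forms on $E$ on which $v_k$ can be evaluated. The first family of inequalities holds on $\omega(V)$, because $\nu$ provides covering lifts. For the second, Kronecker's normal form shows that two general bivectors lie in $E'' \wedge E$ for some $n$-dimensional subspace $E''$. The cocharacter with weight $n+1$ on $E''$ and weight $-n$ on a complement then provides covering lifts.
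\end{example}

\section{Tautological bundles on quotient spaces}

Finally, we interpret least lifts on the quotients. Let $Z$ be a factorial affine $G$-variety with only constant units. Suppose that an invariant open subset $Z' \subseteq Z$ is a principal $G$-bundle over an open subset $Q'$ of a normal projective variety $Q$, and that both complements have codimension at least two. This holds for a projective GIT-quotient if the action is free and stable outside a subset of codimension two.

Each $G$-module $E$ gives a vector bundle $Z' \times_G E$ on $Q'$, and thus a reflexive sheaf $E_Q$ on $Q$. By factoriality, the reflexive sheaves of rank one are precisely the sheaves $\mathcal{O}(\chi)$ given by the characters $\chi \in M$. The sections of $\mathcal{O}(\chi)$ are the semiinvariants of weight $\chi$. So an ample divisor $D$ on $Q$ defines a point $\xi \in \omega(Z)^\vee$ by
$$
\bangle{\chi,\xi} \ := \ \deg \mathcal{O}(\chi) \ = \ c_1(\mathcal{O}(\chi)) \cdot D^{\dim(Q)-1}.
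$$

\begin{theorem}
\label{thm:hn}
Set $\lambda := \lambda(\xi)$, and let $p \colon S \to G/P(\lambda)$ be the morphism given by Theorem~\ref{thm:least}~(ii). For every $G$-module $E$, the Harder--Narasimhan filtration of $E_Q$ with respect to $D$ is induced via $p$ by the $P(\lambda)$-submodules $E^{\lambda \ge a}$ with $a \in \QQ$. Its slopes, counted with their ranks, are the weights of $\lambda$ on $E$.
\end{theorem}

\begin{proof}
Let $d_k$ be the sum of the $k$ largest weights of $\lambda$ on $E$. A subsheaf of $E_Q$ of rank $k$ with determinant $\mathcal{O}(\chi)$ gives a nonzero equivariant morphism $Z \to \Lambda^kE \otimes \KK_{-\chi}$. As $\lambda$ is covering, it has a nonnegative weight on the target. So the degree $\bangle{\chi,\xi}$ of the subsheaf is at most $d_k$.

The submodule $E^{\lambda \ge a}$, say of dimension $k$, defines an invariant subbundle of $S \times E$, and hence a saturated subsheaf $\mathcal{E}_a \subseteq E_Q$. The determinant of this subbundle is the trivial bundle on $S$, linearized by some $\chi \in M$. Over a point of $F$, the subbundle has the fiber $E^{\lambda \ge a}$. Comparing weights of $\lambda$ there gives $\deg \mathcal{E}_a = \bangle{\chi,\xi} = d_k$.

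Thus the graded piece belonging to a weight $a$ has slope $a$. The bound of the first paragraph, applied to preimages of its subsheaves, shows that it is semistable.
\end{proof}

\begin{corollary}
The sheaves $E_Q$ are semistable with respect to $D$ for all simple $G$-modules $E$ if and only if $\xi$ is nonnegative on all weights of the connected center of $G$ in $\KK[Z]$. For $Z = V$, this means that $\xi$ lies in the fundamental chamber.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:hn}, the first condition means that $\lambda(\xi)$ is central. By minimality, this holds exactly if the central lift of $\xi$ is covering.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} I.V.~Arzhantsev, J.~Hausen: Geometric Invariant Theory via Cox rings. J. Pure Appl. Algebra 213, 154--172 (2009), {\tt arXiv:0706.4353}

\bibitem{BK} P.~Belkale, J.~Kiers: Extremal rays in the Hermitian eigenvalue problem for arbitrary types. {\tt arXiv:1803.03350}

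\bibitem{BDR} M.~Bulois, R.~Denis, N.~Ressayre: An algorithm to compute the Kronecker cone and other moment cones. {\tt arXiv:2505.08812}

\bibitem{DW1} H.~Derksen, J.~Weyman: On the canonical decomposition of quiver representations. Compositio Math. 133, 245--265 (2002)

\bibitem{DW2} H.~Derksen, J.~Weyman: The combinatorics of quiver representations. Ann. Inst. Fourier 61, 1061--1131 (2011)

\bibitem{He} W.H.~Hesselink: Uniform instability in reductive groups. J. Reine Angew. Math. 303/304, 74--96 (1978)

\bibitem{Ho} V.~Hoskins: Stratifications associated to reductive group actions on affine spaces. {\tt arXiv:1210.6811}

\bibitem{Ke} G.R.~Kempf: Instability in invariant theory. Ann. of Math. (2) 108, 299--316 (1978)

\bibitem{Ki} J.~Kiers: Extremal rays of the embedded subgroup saturation cone. {\tt arXiv:1909.09262}

\bibitem{Lu} D.~Luna: Slices \'etales. M\'em. Soc. Math. France 33, 81--105 (1973)

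\bibitem{RR} S.~Ramanan, A.~Ramanathan: Some remarks on the instability flag. T\^ohoku Math. J. 36, 269--291 (1984)

\bibitem{Re1} N.~Ressayre: Geometric invariant theory and the generalized eigenvalue problem. Invent. Math. 180, 389--441 (2010)

\bibitem{Re2} N.~Ressayre: Reductions for branching coefficients. J. Lie Theory 31 (2021)

\bibitem{SK} M.~Sato, T.~Kimura: A classification of irreducible prehomogeneous vector spaces and their relative invariants. Nagoya Math. J. 65, 1--155 (1977)

\bibitem{VW} M.~Vergne, M.~Walter: Inequalities for moment cones of finite-dimensional representations. {\tt arXiv:1410.8144}

\end{thebibliography}

\end{document}
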